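\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{mathpazo}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{protocol}[theorem]{Protocol}

\newcommand\FF{\mathbb{F}}
\newcommand\NN{\mathbb{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\calC{\mathcal{C}}
\newcommand\calE{\mathcal{E}}
\newcommand\calF{\mathcal{F}}
\newcommand\calG{\mathcal{G}}
\newcommand\bfa{{\bm a}}
\newcommand\bfb{{\bm b}}
\newcommand\bfi{{\bm i}}
\newcommand\bfk{{\bm k}}
\newcommand\bfu{{\bm u}}
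\newcommand\bfx{{\bm x}}
\newcommand\bfy{{\bm y}}
\newcommand\one{\mathbf{1}}
\newcommand\mydef{\coloneqq}
\DeclareMathOperator{\WRM}{WRM}
\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Red}{Red}

\title{The Dimension of Weighted Lifted Codes: Exact Formulae\\
and a Threshold for Private Information Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Weighted lifted Reed-Solomon codes were introduced by Lavauzelle and Nardi for private information retrieval (PIR) with colluding servers. They proved lower bounds on the rate of the bivariate codes. The order of magnitude of the redundancy was later found in characteristic $2$, for lines and for plane parabolas.

We compute the dimension exactly, for every finite field, every degree, every number of variables and every weight. The formula comes from a structure theorem: a weighted lifted code is a sum of Frobenius twists of weighted Reed-Muller codes.

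We deduce that the relative redundancy of the lift of degree $d$ over $\FF_q$ is $(1-d/q)^\theta$, for an explicit exponent $\theta$, up to a factor bounded by absolute constants. In particular, in characteristic $p$, the bivariate PIR protocol resisting $\eta$ colluding servers has storage rate tending to $1$ if and only if $\eta = o\big(\log_p \frac{q}{q-d}\big)$.
\end{abstract}

\section{Introduction}

\subsection{Weighted lifted codes}

Lifting was introduced by Guo, Kopparty and Sudan~\cite{GKS13} to obtain codes of high rate with the local properties of Reed-Muller codes. Lavauzelle and Nardi~\cite{LN19} replaced lines by graphs of polynomials of degree at most $\eta$. We study their construction for an arbitrary weight.

Let $q = p^e$ with $p$ prime, let $m \ge 2$ and let $\omega \in (\NN^*)^m$. We identify a function $\FF_q^m \to \FF_q$ with the polynomial of partial degrees at most $q-1$ which represents it. The \emph{weighted degree} of a monomial $X^\bfi$ is
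\[
  |\bfi| \mydef \omega_1 i_1 + \dots + \omega_m i_m\,.
\]
For $n \le q-1$, the weighted Reed-Muller code $\WRM^\omega_q(n)$ of S{\o}rensen~\cite{Sor92} is spanned by the $X^\bfi$ with $|\bfi| \le n$; it is zero if $n<0$. The Reed-Solomon code $\RS_q(d)$ consists of the functions $\FF_q \to \FF_q$ of degree at most $d$.

\begin{definition}[weighted lifted code]
\label{def:lift}
Let $\Phi_\omega \mydef \{ (\phi_1, \dots, \phi_m) \in \FF_q[T]^m \mid \deg \phi_\ell \le \omega_\ell \text{ for all } \ell \}$. For $0 \le d \le q-2$, we set
\[
  \Lift^\omega \RS_q(d) \mydef \{ f : \FF_q^m \to \FF_q \mid f \circ \phi \in \RS_q(d) \text{ for all } \phi \in \Phi_\omega \}\,.
\]
\end{definition}

The weight $(1, \dots, 1)$ gives the lifted Reed-Solomon codes of~\cite{GKS13}. The weight $(1,\eta)$ gives the codes of~\cite{LN19}, see Lemma~\ref{lem:graphs}. Throughout the paper we write
\[
  \calC \mydef \Lift^\omega \RS_q(d), \qquad R \mydef \frac{\dim \calC}{q^m}, \qquad \alpha \mydef q-d, \qquad \rho \mydef \alpha - 2,
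\]
\[
  w \mydef \omega_1 + \dots + \omega_m, \qquad \Omega \mydef m!\, \omega_1 \cdots \omega_m\,.
\]

The two main theorems of~\cite{LN19} concern $\omega = (1,\eta)$, with $p$ and $\eta$ fixed and $e \to \infty$. The first states that $R \to 1$ when $\alpha$ is fixed. The second gives a lower bound on the asymptotic rate when $d = (1-p^{-c})q$ for a fixed integer $c$.

Sharper estimates have since been obtained in characteristic $2$. For $\omega = (1,2)$, Liu, Holzbaur, Polyanskii, Puchinger and Wachter-Zeh~\cite{LHP21} proved that $1-R = \Theta((\alpha/q)^{\theta})$ with $\theta = 2 - \log_2(2+\sqrt2)$. For $\omega = (1, \dots, 1)$, following~\cite{GKS13, PV19}, Holzbaur, Polyanskaya, Polyanskii, Vorobyev and Yaakobi~\cite{HPP21} expressed the corresponding exponent through the largest eigenvalue of an $m \times m$ matrix, and they bounded it between $2^{-O(m \log m)}$ and $O(2^{-m})$. As for exact values, the case $\omega = (1, \dots, 1)$, $d = q-2$ is classical, since $\calC$ is then the dual of the code spanned by the lines of the affine space~\cite{Ham68, AK92}. The lack of a closed formula for general $d$, even for lines, is pointed out in~\cite{Lav18}. We also refer to~\cite{CIJ26} for a recent use of codes of this kind in secret-key PIR.

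\subsection{Technical overview and organisation}

Our starting point is the following description of the code, proved in Section~\ref{sec:structure}.

\begin{theorem}
\label{thm:intro-structure}
For all $q$, $\omega$ and $0 \le d \le q-2$, we have
\[
  \Lift^\omega \RS_q(d) = \sum_{h=0}^{e-1} \big\{ f : \FF_q^m \to \FF_q \;\big|\; f^{p^h} \in \WRM^\omega_q(q-2-\rho p^h) \big\}\,.
\]
\end{theorem}

Thus membership of a monomial is decided by the carries which occur when its weighted degree is computed in base $p$. In Section~\ref{sec:dimension} we count sequences of carries, and we obtain two exact formulae for $\dim \calC$, valid for all parameters (Theorem~\ref{thm:dimension}). Section~\ref{sec:rate} is devoted to the size of this dimension. Its main result assumes nothing about the relative growth of the parameters.

\begin{theorem}
\label{thm:intro-rate}
There is an explicit exponent $\theta = \theta(p,\omega)$, which satisfies $\frac{1 - 1/p}{\Omega} \le 1 - p^{-\theta} \le \frac1\Omega$, such that for all $q = p^e$, $m \ge 2$, $\omega$ and $0 \le d \le q-2$,
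\[
  1 - R = \Big( \frac{q-d}{q} \Big)^{\theta} \exp\Big( O\Big( \frac{\ln \Omega}{\Omega} + \frac{\ln q}{q} \Big) \Big)\,.
\]
The implied constant is absolute.
\end{theorem}

It follows that $R \to 1$ if and only if $\Omega = o(\log_p (q/\alpha))$. For lines in characteristic $2$, we also find that the exponent of~\cite{HPP21} is equivalent to $1/(m! \ln 2)$ as $m \to \infty$.

When $p$ and $\omega$ are fixed, we go further and give an asymptotic equivalent of $1-R$ in both regimes of~\cite{LN19}. Theorem~\ref{thm:gamma} gives the limit of $R$ when $d/q$ tends to any $\gamma < 1$, and shows that the lower bound of~\cite{LN19} is an equality. Theorem~\ref{thm:alpha} gives the leading constant when $d/q \to 1$. Section~\ref{sec:PIR} draws the consequences for private information retrieval.

The counting of excluded monomials with a transfer matrix comes from~\cite{PV19, HPP21, LHP21}, and the Markov chain of carries is a weighted version of the one studied by Holte~\cite{Hol97} and by Diaconis and Fulman~\cite{DF09}. The sequences $(T_h)$ and $(N_h)$ below are those of~\cite{LN19} when $\omega = (1,\eta)$.

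\section{The degree set of weighted lifted codes}
\label{sec:structure}

\subsection{Definitions}

We first check that Definition~\ref{def:lift} agrees with the one in~\cite{LN19}, where only graphs are used.

\begin{lemma}
\label{lem:graphs}
Assume that $\omega_1 = 1$. If $f \circ \phi \in \RS_q(d)$ for every $\phi \in \Phi_\omega$ with $\phi_1 = T$, then $f \in \calC$.
\end{lemma}

\begin{proof}
The code $\RS_q(d)$ is invariant under affine substitutions, so $f \circ \phi \in \RS_q(d)$ whenever $\phi_1 = aT+b$ with $a \ne 0$. Taking $\phi_2, \dots, \phi_m$ constant shows that $f$ has degree at most $d \le q-2$ in $X_1$. Now fix $b, \phi_2, \dots, \phi_m$ and $n > d$. The coefficient of $T^n$ in $f \circ \phi \bmod (T^q - T)$ is a polynomial in $a$ of degree at most $q-2$. It vanishes on $\FF_q^\times$, hence also at $a = 0$.
\end{proof}

We use the following notation, where $\bfi \in [0,q-1]^m$.
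\begin{itemize}[label=--,noitemsep]
\item For $n \in \NN$, $\Red(n)$ is the integer of $[0,q-1]$ such that $T^n \equiv T^{\Red(n)} \bmod (T^q - T)$.
\item The $r$-th digit of $n$ in base $p$ is $n^{(r)}$, and $\bfi^{(r)} \mydef (i_1^{(r)}, \dots, i_m^{(r)})$.
\item For $0 \le k \le e$ we set $S_k \mydef \sum_{r<k} |\bfi^{(r)}|\, p^r$. Thus $S_0 = 0$ and $S_e = |\bfi|$.
\item We set $\Delta(\bfi) \mydef \big\{ \sum_{r<e} u_r p^r \mid u_r \in \NN,\ u_r \le |\bfi^{(r)}| \big\}$.
\item We set $\kappa(\bfi) \mydef \lfloor (|\bfi| + \rho)/(q-1) \rfloor$. Since $\rho \le q-2$, we have $0 \le \kappa(\bfi) \le w$.
\item The permutation $\sigma$ of $[0,q-1]^m$ rotates the $e$ digits of every coordinate, in such a way that $(X^\bfi)^p = X^{\sigma \bfi}$ as functions on $\FF_q^m$.
\end{itemize}
The \emph{degree set} of $\calC$ is $D \mydef \{ \bfi \in [0,q-1]^m \mid X^\bfi \in \calC \}$.

\subsection{Monomiality}

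The next proposition is known for the weights treated in~\cite{GKS13, LN19}. We prove it by comparing coefficients, as in~\cite{LHP21}.

\begin{proposition}
\label{prop:monomial}
The monomials $X^\bfi$, $\bfi \in D$, form a basis of $\calC$. Moreover, $\bfi \in D$ if and only if $\Red(n) \le d$ for every $n \in \Delta(\bfi)$.
\end{proposition}

\begin{proof}
Write $\phi_\ell = \sum_{j=0}^{\omega_\ell} a_{\ell,j} T^j$ and $f = \sum f_\bfi X^\bfi$. Then
\[
  f \circ \phi = \sum_\bfi f_\bfi \sum_\bfk \binom{\bfi}{\bfk}\, \bfa^\bfk\, T^{n(\bfk)}, \qquad n(\bfk) \mydef \sum_{\ell,j} j\,k_{\ell,j}\,.
\]
Here $\bfk = (k_{\ell,j})$ runs over the families of non-negative integers with $\sum_j k_{\ell,j} = i_\ell$ for all $\ell$, and $\binom{\bfi}{\bfk}$ is the product of the $m$ corresponding multinomial coefficients. The family $\bfk$ determines $\bfi$, and its entries are at most $q-1$. So all the monomials $\bfa^\bfk$ which occur are linearly independent functions of $\bfa$. Therefore $f \in \calC$ if and only if $f_\bfi \binom{\bfi}{\bfk} = 0$ in $\FF_q$ whenever $\Red(n(\bfk)) > d$. This is a separate condition on each monomial of $f$.

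By Lucas' theorem, $\binom{\bfi}{\bfk} \not\equiv 0 \bmod p$ if and only if $\sum_j k_{\ell,j}^{(r)} = i_\ell^{(r)}$ for all $\ell$ and $r$. Under these constraints, the sums $\sum_j j\,k_{\ell,j}^{(r)}$ take independently all values in $[0, \omega_\ell i_\ell^{(r)}]$. Hence $n(\bfk)$ runs exactly over $\Delta(\bfi)$.
\end{proof}

\subsection{Frobenius twists of weighted Reed-Muller codes}

Elements of $\Delta(\bfi)$ can be found greedily. Related procedures appear in~\cite{HPP21, LHP21}.

\begin{lemma}
\label{lem:greedy}
If $0 \le n \le S_e$ and $(n \bmod p^k) \le S_k$ for every $k < e$, then $n \in \Delta(\bfi)$.
\end{lemma}

\begin{proof}
We prove by induction on $k \le e$ that every $n \in [0,S_k]$ such that $(n \bmod p^j) \le S_j$ for all $j<k$ can be written $\sum_{r<k} u_r p^r$ with $0 \le u_r \le |\bfi^{(r)}|$. This is clear for $k=0$. Let $n$ satisfy the hypothesis for $k+1$, and set $u_k = \min\{|\bfi^{(k)}|, \lfloor n/p^k \rfloor\}$ and $n' = n - u_k p^k \ge 0$. Either $n' \le S_{k+1} - |\bfi^{(k)}| p^k = S_k$, or $n' = (n \bmod p^k) \le S_k$. Since $n' \equiv n \bmod p^k$, the induction hypothesis applies to $n'$.
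\end{proof}

\begin{theorem}
\label{thm:degree-set}
For $\bfi \in [0,q-1]^m$, the following are equivalent:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\bfi \in D$;
\item $\rho + \kappa(\bfi) + S_k < p^k$ for some $k \in [1,e]$;
\item $|\sigma^h \bfi| \le q-2-\rho p^h$ for some $h \in [0,e-1]$.
\end{enumerate}
More precisely, (ii) holds for a given $k$ if and only if (iii) holds for $h = e-k$.
\end{theorem}

\begin{proof}
Write $\kappa = \kappa(\bfi)$. Let $h = e-k$ and $\bfi = \bfa + p^k \bfb$ with $\bfa \in [0,p^k-1]^m$. Then $|\bfa| = S_k$ and $\sigma^h \bfi = \bfb + p^h \bfa$, so $p^k |\sigma^h \bfi| = (q-1)S_k + S_e$. Hence
\[
  |\sigma^h \bfi| + \rho p^h < q-1 \iff \rho + \frac{S_e + \rho}{q-1} + S_k < p^k \iff \rho + \kappa + S_k < p^k\,.
\]
This proves the last assertion.

Assume (iii), and let $F = X^\bfi \circ \phi$ with $\phi \in \Phi_\omega$. As a function, $F^{p^h} = X^{\sigma^h \bfi} \circ \phi$ has degree at most $q-2-\rho p^h$. A polynomial of degree at most $q-2$ sums to zero over $\FF_q$, so for $0 \le a \le \rho$ we get
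\[
  \Big( \sum_{t \in \FF_q} F(t)\, t^a \Big)^{p^h} = \sum_{t \in \FF_q} F(t)^{p^h} t^{a p^h} = 0\,.
\]
Thus $F \in \RS_q(\rho)^\perp = \RS_q(d)$, which proves (i).

Finally, assume that (ii) fails. For $j \ge 1$, all the integers $n$ of the interval $I_j \mydef [j(q-1) - \rho,\, j(q-1)]$ satisfy $\Red(n) > d$. By Proposition~\ref{prop:monomial}, it suffices to show that $\Delta(\bfi)$ meets some $I_j$.

We have $\kappa \ge 1$, because $\kappa = 0$ would give (ii) with $k = e$. Therefore
\[
  g \mydef \max_{0 \le k \le e} (p^k - S_k) \quad \text{satisfies} \quad 1 \le g \le \rho + \kappa\,.
\]
By definition of $\kappa$, we have $S_e \ge \kappa(q-1) - \rho$. If $S_e \le \kappa(q-1)$, then $S_e \in \Delta(\bfi) \cap I_\kappa$ and we are done. Otherwise, set $j = \min\{g,\kappa\}$ and
\[
  n \mydef jq - g = j(q-1) - (g-j)\,.
\]
Since $0 \le g-j \le \rho$, we have $n \in I_j$, and $n \le \kappa(q-1) < S_e$. Let $k_0$ be such that $g = p^{k_0} - S_{k_0}$. If $k_0 \le k \le e$, then $1 \le g \le p^k$, so $(n \bmod p^k) = p^k - g \le S_k$ by maximality of $g$. If $k < k_0$, then $n \equiv S_{k_0} \equiv S_k \bmod p^k$, so again $(n \bmod p^k) \le S_k$. Lemma~\ref{lem:greedy} gives $n \in \Delta(\bfi)$.
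\end{proof}

The summand of index $h$ in Theorem~\ref{thm:intro-structure} is spanned by the monomials which satisfy (iii) for this $h$. So Theorem~\ref{thm:intro-structure} follows from Proposition~\ref{prop:monomial} and Theorem~\ref{thm:degree-set}.

\section{The dimension of weighted lifted codes}
\label{sec:dimension}

\subsection{Sequences of carries}

Given $a \in \NN$ and $\bfi \in [0,p^n-1]^m$, the \emph{carries} of $\bfi$ from $a$ are
\[
  c_0 \mydef a, \qquad c_{k+1} \mydef \Big\lfloor \frac{c_k + |\bfi^{(k)}|}{p} \Big\rfloor, \qquad \text{that is,} \quad c_k = \Big\lfloor \frac{a + S_k}{p^k} \Big\rfloor\,.
\]
We say that $\bfi$ \emph{survives} from $a$ if $c_1, \dots, c_n$ are all non-zero. For $n = e$, Theorem~\ref{thm:degree-set} reads
\begin{equation}
\label{eq:survive}
  \bfi \notin D \iff \bfi \text{ survives from } \rho + \kappa(\bfi)\,.
\end{equation}

We define two matrices indexed by $\NN \times \NN$, with finitely many non-zero entries in each row:
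\begin{align*}
  A_{a,b} &\mydef \#\{ \bfu \in [0,p-1]^m \mid pb \le a + |\bfu| \le pb + p-1 \},\\
  B_{a,b} &\mydef \#\{ \bfu \in [0,p-1]^m \mid a + |\bfu| = pb + p-1 \}.
\end{align*}
The residue of $c_k + |\bfi^{(k)}|$ modulo $p$ is the $k$-th digit of $a + |\bfi|$. Hence $(A^n)_{a,b}$ counts the $\bfi \in [0,p^n-1]^m$ such that $bp^n \le a + |\bfi| \le bp^n + p^n-1$, and $(B^n)_{a,b}$ counts those such that $a + |\bfi| = bp^n + p^n-1$. Let $A_*$ and $B_*$ be obtained from $A$ and $B$ by replacing the column of index $0$ with zeroes. Their powers count, among the same tuples, those which survive from $a$.

For $n \in \mathbb{Z}$, let
\[
  V(n) \mydef \#\{ \bfi \in \NN^m \mid |\bfi| \le n \}, \qquad U(n) \mydef V(n) - V(n-1)\,.
\]
So $V(n) = \dim \WRM_q^\omega(n)$ for $n \le q-1$. We set $T_h \mydef V(p^h-1)$, and we define integers $\tau_\nu, \tau'_\nu$ by
\[
  \sum_{\nu \ge 0} \tau_\nu z^\nu = \Big( \sum_{h \ge 0} T_h z^h \Big)^{-1}, \qquad
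  \sum_{\nu \ge 0} \tau'_\nu z^\nu = \Big( \sum_{h \ge 0} U(p^h-1) z^h \Big)^{-1}.
\]

\subsection{Two exact formulae}

\begin{theorem}
\label{thm:dimension}
For all $q = p^e$, $\omega$ and $d = q-2-\rho \in [0,q-2]$, we have
\begin{align}
  \dim \calC &= q^m - \sum_{c=1}^{w} \big( A_*^e - B_*^e \big)_{\rho+c,\,c} \label{eq:dim-matrix}\\
  &= \sum_{n=1}^{e} \sum_{j=0}^{n-1} \Big( \tau_{e-n}\, V(p^n - 1 - \rho p^j) - \tau'_{e-n}\, U(p^n - 1 - \rho p^j) \Big). \label{eq:dim-closed}
\end{align}
\end{theorem}

\begin{proof}
The equality $\kappa(\bfi) = c$ is equivalent to $cq \le \rho + c + |\bfi| \le cq + q-2$. Therefore $(A^e - B^e)_{\rho+c,c}$ counts the tuples $\bfi$ with $\kappa(\bfi) = c$. By~\eqref{eq:survive}, $(A_*^e - B_*^e)_{\rho+c,c}$ counts those among them which are not in $D$. The latter number is zero for $c = 0$ and for $c > w$, which proves~\eqref{eq:dim-matrix}. We also get
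\begin{equation}
\label{eq:difference}
  \dim \calC = \sum_{c \ge 0} (A^e - A_*^e)_{\rho+c,c} - \sum_{c \ge 0} (B^e - B_*^e)_{\rho+c,c}\,.
\end{equation}

Sorting the tuples according to their last zero carry gives
\begin{equation}
\label{eq:last-zero}
  (A^n - A_*^n)_{a,b} = \sum_{k=1}^{n} (A^k)_{a,0}\, (A_*^{n-k})_{0,b}\,.
\end{equation}
Since $(A^k)_{0,0} = T_k$, the case $a = 0$ reads $(A^n)_{0,b} = \sum_{k=0}^n T_k (A_*^{n-k})_{0,b}$. By inversion, $(A_*^h)_{0,b} = \sum_{j=0}^h \tau_{h-j} (A^j)_{0,b}$. So the first sum in~\eqref{eq:difference} equals
\[
  \sum_{k=1}^{e} \sum_{j=0}^{e-k} \tau_{e-k-j} \sum_{c \ge 0} (A^j)_{0,c}\, (A^k)_{\rho+c,0}\,.
\]
The inner sum counts the pairs $\bfb \in [0,p^j-1]^m$, $\bfa \in [0,p^k-1]^m$ such that $\rho + \lfloor |\bfb|/p^j \rfloor + |\bfa| < p^k$. This condition means $|\bfb + p^j \bfa| \le p^{k+j} - 1 - \rho p^j$, so the inner sum is $V(p^{k+j} - 1 - \rho p^j)$.

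The same computation applies to $B$. There $(B^k)_{0,0} = U(p^k-1)$, and the condition becomes $|\bfb + p^j \bfa| = p^{k+j} - 1 - \rho p^j$. Setting $n = k+j$ gives~\eqref{eq:dim-closed}.
\end{proof}

\begin{example}
Let $p = 2$ and $\omega = (1,2)$. The rows and columns of $A$ and $B$ indexed by $1,2,3$ are
\[
  \begin{pmatrix} 2&1&0\\ 2&2&0\\ 1&2&1 \end{pmatrix} \quad \text{and} \quad \begin{pmatrix} 1&0&0\\ 1&1&0\\ 1&1&0 \end{pmatrix}.
\]
For $d = q-2$, formula~\eqref{eq:dim-matrix} is a difference of traces, and it gives
\[
  \dim \calC = 4^e - (2+\sqrt2)^e - (2-\sqrt2)^e + 1\,.
\]
For $e = 10$ this is $833345$. Now let $q = 125$, $\omega = (1,2)$ and $d = 120$. Then $(\tau_0,\tau_1,\tau_2) = (1,-9,-88)$ and $(\tau'_0,\tau'_1,\tau'_2) = (1,-3,-4)$, and~\eqref{eq:dim-closed} gives
\[
  \dim \calC = (7512 - 9 \cdot 162 - 88 \cdot 2) - (141 - 3 \cdot 16 - 4 \cdot 1) = 5789\,.
\]
Both values agree with the numerical tables of~\cite{LN19}.
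\end{example}

\section{Analyses of the information rate}
\label{sec:rate}

From now on, the digit vectors $\bfi^{(0)}, \bfi^{(1)}, \dots$ are independent and uniform in $[0,p-1]^m$. The carries then form a Markov chain with transition matrix $p^{-m}A$. We write $\PP_a$ and $\EE_a$ when it starts from $a$, and we set
\[
  \calE_n \mydef \{ c_1, \dots, c_n \ge 1 \}, \qquad t_h(a) \mydef \PP_a(c_h = 0) = \frac{V(p^h-1-a)}{p^{mh}}, \qquad t_h \mydef t_h(0)\,.
\]
The carries are non-decreasing functions of $a$ and of the digits. Hence~\eqref{eq:survive} gives
\begin{equation}
\label{eq:sandwich}
  \PP_\rho(\calE_e) \le 1 - R \le \PP_{\rho+w}(\calE_e)\,.
\end{equation}

We will use the following correlation inequality.

\begin{theorem}[Harris' inequality~\cite{Har60}]
Let $F$ and $G$ be non-decreasing real functions of finitely many independent random variables, each taking values in a finite totally ordered set. Then $\EE[FG] \ge \EE[F]\,\EE[G]$.
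\end{theorem}

\subsection{The exponent $\theta$}

\begin{lemma}
\label{lem:lattice}
For every integer $x \ge 1$, we have
\[
  \frac{x^m}{\Omega} \le V(x-1) \le \frac{(x+w-1)^m}{\Omega} \qquad \text{and} \qquad V(x-1) \le x^{m-1} \Big( 1 + \frac{x-1}{\Omega} \Big).
\]
\end{lemma}

\begin{proof}
The simplex $\{ \bfy \in \mathbb{R}_{\ge0}^m \mid \sum \omega_\ell y_\ell < s \}$ has volume $s^m/\Omega$. The union of the cubes $\bfi + [0,1)^m$ with $|\bfi| \le x-1$ contains this simplex for $s = x$, and is contained in it for $s = x+w-1$. This proves the first two bounds.

We prove the third one by induction on $m$, starting from the obvious case $m = 1$. Let $V'$ and $\Omega'$ correspond to $(\omega_1, \dots, \omega_{m-1})$, so that $\Omega = m\omega_m\Omega'$. Let $Y$ be the set of $y \in [1,x]$ congruent to $x$ modulo $\omega_m$. Then
\[
  V(x-1) = \sum_{y \in Y} V'(y-1) \le \Big( 1 - \frac{1}{\Omega'} \Big) \sum_{y \in Y} y^{m-2} + \frac{1}{\Omega'} \sum_{y \in Y} y^{m-1}\,.
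\]
The first sum on the right is at most $x^{m-1}$. The intervals $[y, y+\omega_m-1]$, for $y \in Y \setminus \{x\}$, are disjoint subsets of $[1,x-1]$. Hence
\[
  \sum_{y \in Y} y^{m-1} \le x^{m-1} + \frac{1}{\omega_m} \sum_{z=1}^{x-1} z^{m-1} \le x^{m-1} + \frac{x^{m-1}(x-1)}{m\omega_m}\,.
\]
The last step follows by induction on $x$ from $(x+1)^{m-1} \ge x^{m-1} + (m-1)x^{m-2}$. Combining these estimates gives the result.
\end{proof}

Together with the inequality $(1-y)^m \ge 1 - my$ for $y \le 1$, Lemma~\ref{lem:lattice} gives, for all $h \ge 0$,
\begin{align}
  0 \le t_h - \frac1\Omega &\le \Big( 1 - \frac1\Omega \Big) p^{-h}, \label{eq:t1}\\
  \frac1\Omega - t_h(a) &\le \frac1\Omega \min\{ 1, ma\,p^{-h} \} && \text{for } a \ge 0, \label{eq:t2}\\
  t_h(a) &\le \frac1\Omega && \text{for } a \ge w-1. \label{eq:t3}
\end{align}

\begin{proposition}
\label{prop:mu}
The equation
\begin{equation}
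\label{eq:mu}
  \frac{\mu}{\Omega(1-\mu)} = \sum_{h \ge 0} \Big( t_h - \frac1\Omega \Big) \mu^{-h}
\end{equation}
has a unique solution $\mu \in (1/p,1)$. It satisfies $1 - \frac1\Omega \le \mu \le 1 - \frac{1-1/p}{\Omega}$ and $p\mu \ge \frac32$.
\end{proposition}

\begin{proof}
Denote the two sides by $F(\mu)$ and $G(\mu)$. On $(1/p,1)$, both are continuous, $F$ is increasing and $G$ is non-increasing, so there is at most one solution. By~\eqref{eq:t1} and $t_0 = 1$,
\[
  1 - \frac1\Omega \le G(x) \le \Big( 1 - \frac1\Omega \Big) \frac{px}{px-1}\,.
\]
The lower bound equals $F(x)$ at $x_0 = 1 - \frac1\Omega$, and the upper bound equals $F(x)$ at $x_1 = 1 - \frac{1-1/p}{\Omega}$. If $\omega \ne (1,1)$, then $\Omega \ge 4$ and $x_0 \ge 3/4$, so there is a solution in $[x_0,x_1]$. If $\omega = (1,1)$, then $t_h = (1+p^{-h})/2$. The upper bound on $G$ is then an equality, and $\mu = x_1 = \frac{p+1}{2p}$.
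\end{proof}

\begin{definition}
We set $\theta \mydef -\log_p \mu$ and $\lambda \mydef p^m \mu = p^{m-\theta}$. We denote by $\bar H$ the common value of the two sides of~\eqref{eq:mu}. Note that $\bar H \ge 1 - 1/\Omega \ge 1/2$.
\end{definition}

\begin{example}
Let $\omega = (1,\eta)$, and let $j_h \mydef (p^h \bmod \eta)$. Summing an arithmetic progression gives $2\eta\, T_h = p^{2h} + \eta p^h + j_h(\eta - j_h)$. So $\lambda$ is the solution in $(p,p^2)$ of
\[
  \frac{1}{p^2 - \lambda} = \frac{\eta}{\lambda - p} + \sum_{h \ge 0} \frac{j_h(\eta - j_h)}{\lambda^{h+1}}\,.
\]
The right-hand side is a rational function of $\lambda$, since $(j_h)$ is eventually periodic. Here are some values; the first two rows recover the exponents of~\cite{GKS13} and~\cite{LHP21}.
\[
\begin{array}{c|c|c|c}
  p & \eta & \lambda & \theta \\ \hline\hline
  2 & 1 & 3 & 0.4150 \\
  2 & 2 & 2+\sqrt2 & 0.2284 \\
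  2 & 3 & (5+\sqrt5)/2 & 0.1448 \\
  2 & 4 & \text{largest root of } x^3 - 4x^2 + 4 & 0.1089 \\
  3 & 2 & (9+\sqrt{33})/2 & 0.1816
\end{array}
\]
\end{example}

Both bounds of Proposition~\ref{prop:mu} are asymptotically attained.

\begin{proposition}
\label{prop:extremes}
If $\omega = (1,\eta)$ and $\eta \to \infty$, then $\Omega(1-\mu) = 1 - 1/p + o(1)$. If $m \to \infty$, then $\Omega(1-\mu) = 1 + o(1)$, uniformly in $p$ and $\omega$.
\end{proposition}

\begin{proof}
We have $\Omega(1-\mu) = \mu/\bar H$, and $\mu \to 1$ in both cases. If $\omega = (1,\eta)$, then $t_h = p^{-h}$ whenever $p^h \le \eta$. So
\[
  \bar H \ge \sum_{h \,:\, p^h \le \eta} \Big( p^{-h} - \frac{1}{2\eta} \Big) = \frac{p}{p-1} - o(1)\,.
\]
This gives $\Omega(1-\mu) \le 1 - 1/p + o(1)$, and Proposition~\ref{prop:mu} gives the reverse inequality.

For the second claim, let $h \ge 1$ and $x = p^h \ge 2$. Then
\[
  t_h \le x^{-m} \binom{x+m-1}{m} = \prod_{j=1}^m \frac{x+j-1}{jx} \le \frac{m+1}{2^m}\,.
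\]
For $m \ge 3$ we have $\mu \ge 3/4$. By~\eqref{eq:t1}, the terms $h \ge 1$ of~\eqref{eq:mu} thus add up to at most $\sum_h \min\{2^{-h}, (m+1)2^{-m}\}(4/3)^h$, which tends to $0$. Hence $\bar H \to 1$.
\end{proof}

In particular, for $p = 2$ and $\omega = (1, \dots, 1)$ we get $\theta \sim 1/(m! \ln 2)$, as announced.

\subsection{A positive eigenvector of $A_*$}

For $a \in \NN$, we set
\[
  H(a) \mydef \sum_{h \ge 0} \big( t_h - t_h(a) \big) \mu^{-h} = \bar H + \sum_{h \ge 0} \Big( \frac1\Omega - t_h(a) \Big) \mu^{-h}\,.
\]
These series converge by~\eqref{eq:t1} and~\eqref{eq:t2}. The function $H$ is non-decreasing, $H(0) = 0$, and the term $h = 0$ shows that $H(a) \ge 1$ for $a \ge 1$. We also set
\[
  \Gamma \mydef \mu^{-1} \Big( 1 + \frac6\Omega \Big) (mw)^\theta\,.
\]
Proposition~\ref{prop:mu} gives $-\ln \mu \le 2/\Omega$ and $\theta \le 3/\Omega$. Moreover $mw \le m^2 \omega_1 \cdots \omega_m \le 2\Omega$. Therefore
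\begin{equation}
\label{eq:Gamma}
  0 \le \ln \Gamma \le \frac{8 + 3\ln(2\Omega)}{\Omega}\,.
\end{equation}
We will use twice the following identity, valid for $K \ge 0$:
\begin{equation}
\label{eq:geometric}
  \bar H + \frac1\Omega \sum_{h<K} \mu^{-h} = \bar H \mu^{-K}\,.
\end{equation}

\begin{lemma}
\label{lem:H}
Let $n \ge 1$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item We have $\EE_a[H(c_n) \one_{\calE_n}] = \mu^n H(a)$ for $a \ge 1$, and $\EE_0[H(c_n) \one_{\calE_n}] = \mu^n$.
\item If $a \ge w-1$, then $\EE_a[H(c_n)] \ge \bar H$.
\item If $a \ge 1$, then $H(a) \le \Gamma \bar H\, (a/w)^\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Markov property gives $\EE_a[t_h(c_n)] = t_{h+n}(a)$, whence
\[
  \EE_a[H(c_n)] = \bar H + \sum_{h \ge 0} \Big( \frac1\Omega - t_{h+n}(a) \Big) \mu^{-h}\,.
\]
With~\eqref{eq:t3}, this proves (ii). For $n = 1$, since $(1-\mu)\bar H = \mu/\Omega$, we get
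\[
  \EE_a[H(c_1)] = \bar H + \mu \Big( H(a) - \bar H - \frac1\Omega + t_0(a) \Big) = \mu \big( H(a) + t_0(a) \big).
\]
Now $t_0(a) = \one_{a=0}$ and $H(0) = 0$, so (i) follows by induction on $n$.

For (iii), let $K = \lceil \log_p(ma) \rceil$. By~\eqref{eq:t2}, \eqref{eq:geometric} and $p\mu \ge 3/2$,
\[
  H(a) \le \bar H + \frac1\Omega \sum_{h<K} \mu^{-h} + \frac1\Omega \sum_{h \ge K} p^{K-h} \mu^{-h} \le \Big( \bar H + \frac3\Omega \Big) \mu^{-K}\,.
\]
It remains to use $\bar H \ge 1/2$ and $\mu^{-K} = p^{\theta K} \le \mu^{-1}(ma)^\theta$.
\end{proof}

\subsection{A uniform estimate of the rate}

We can now prove Theorem~\ref{thm:intro-rate}, in the following explicit form.

\begin{theorem}
\label{thm:uniform}
For all $q = p^e$, $m \ge 2$, $\omega$ and $0 \le d \le q-2$, we have
\[
  \frac1\Gamma \Big( 1 - \frac1\Omega \Big)^{2 + \log_2(6\Omega)} \Big( 1 - \frac1q \Big)^{e}
  \;\le\; \frac{1-R}{(\alpha/q)^\theta} \;\le\; \Gamma\,.
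\]
\end{theorem}

\begin{proof}
Note that $\mu^e = q^{-\theta}$. We begin with the upper bound. Let $a = \rho + w$. Both $H(c_e)$ and $\one_{\calE_e}$ are non-decreasing functions of the digits. By Harris' inequality and Lemma~\ref{lem:H},
\[
  \mu^e H(a) = \EE_a[H(c_e) \one_{\calE_e}] \ge \EE_a[H(c_e)]\, \PP_a(\calE_e) \ge \bar H\, \PP_a(\calE_e)\,.
\]
As $a/w \le \alpha$, Lemma~\ref{lem:H}(iii) and~\eqref{eq:sandwich} give $1 - R \le \Gamma (\alpha/q)^\theta$.

For the lower bound, set $K = \lceil \log_p(3\alpha\Omega) \rceil$ and $J = \{ k \in [1,e] \mid k < K,\ p^k > \rho \}$. Consider the events
\[
  \calF \mydef \{ S_k \ge p^k \text{ for all } k \text{ with } K \le k \le e \}, \qquad
  \calG_k \mydef \{ \rho + \kappa(\bfi) + S_k \ge p^k \}\,.
\]
The event $\calG_k$ always holds if $p^k \le \rho$, and it follows from $\calF$ if $k \ge K$. By Theorem~\ref{thm:degree-set}, the events $\calF$ and $\calG_k$, $k \in J$, together imply $\bfi \notin D$. All of them are increasing in the digits, so Harris' inequality gives
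\begin{equation}
\label{eq:harris-lower}
  1 - R \ge \PP(\calF) \prod_{k \in J} \PP(\calG_k)\,.
\end{equation}

If $\calG_k$ fails, then $|\sigma^{e-k} \bfi| \le q-1$ by Theorem~\ref{thm:degree-set}. Since $\sigma^{e-k} \bfi$ is uniformly distributed, \eqref{eq:t1} yields
\[
  \PP(\calG_k) \ge 1 - t_e \ge \Big( 1 - \frac1\Omega \Big) \Big( 1 - \frac1q \Big).
\]
Every $k \in J$ satisfies $\alpha/2 \le p^k < 3\alpha\Omega$, so $|J| \le \min\{ e,\, 1 + \log_2(6\Omega) \}$. In view of~\eqref{eq:harris-lower}, it is now enough to prove that
\begin{equation}
\label{eq:F}
  \PP(\calF) \ge \frac1\Gamma \Big( 1 - \frac1\Omega \Big) \Big( \frac\alpha q \Big)^\theta.
\end{equation}

This is trivial if $K > e$, so we assume $K \le e$. The event $\calF$ means that the last zero among the carries $c_0, \dots, c_e$ from $0$ has an index $k < K$. These carries never exceed $w$, so Lemma~\ref{lem:H} gives $\PP_0(\calE_n) \ge \mu^n/H(w) \ge \mu^n/(\Gamma \bar H)$ for $n \ge 1$. Hence
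\[
  \PP(\calF) = \sum_{k<K} t_k\, \PP_0(\calE_{e-k}) \ge \frac{\mu^e}{\Gamma \bar H} \sum_{k<K} t_k \mu^{-k}\,.
\]
By~\eqref{eq:mu}, \eqref{eq:geometric} and~\eqref{eq:t1},
\[
  \sum_{k<K} t_k \mu^{-k} = \bar H \mu^{-K} - \sum_{k \ge K} \Big( t_k - \frac1\Omega \Big) \mu^{-k} \ge \big( \bar H - 3p^{-K} \big) \mu^{-K}\,.
\]
Finally, $3p^{-K} \le 1/(2\Omega) \le \bar H/\Omega$ and $\mu^{-K} \ge \alpha^\theta$. This proves~\eqref{eq:F}.
\end{proof}

Theorem~\ref{thm:intro-rate} follows from Theorem~\ref{thm:uniform}, Proposition~\ref{prop:mu} and~\eqref{eq:Gamma}.

\begin{corollary}
\label{cor:threshold}
Consider any sequence of parameters $(p,e,m,\omega,d)$, and let $L \mydef \log_p(q/\alpha)$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item We have $R \to 1$ if and only if $L/\Omega \to \infty$.
\item If $p$ is fixed, $\omega = (1,\eta)$, both $q$ and $\eta$ tend to infinity, and $L/\eta \to s \in [0,\infty)$, then
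\[
  R \to 1 - \exp\Big( -\frac{p-1}{2p}\, s \Big).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
We have $(\alpha/q)^\theta = \mu^L$, and $\frac{1}{2\Omega} \le -\ln \mu \le \frac2\Omega$ by Proposition~\ref{prop:mu}. The error term in Theorem~\ref{thm:intro-rate} is bounded, which gives (i). In (ii) it tends to $0$, and $-\ln\mu \sim \frac{p-1}{2p\eta}$ by Proposition~\ref{prop:extremes}.
\end{proof}

\subsection{The limit of the rate when $d/q \to \gamma < 1$}

Let $N_h \mydef p^{mh}\, \PP_0(\calE_h)$, with $N_0 = 1$. Sorting the tuples according to their last zero carry gives
\[
  p^{mh} = \sum_{\nu=0}^h N_\nu T_{h-\nu}\,.
\]
For $\omega = (1,\eta)$, this is the recurrence which defines $(N_h)$ in~\cite{LN19}. We write $x_+ \mydef \max\{x,0\}$.

\begin{theorem}
\label{thm:gamma}
Fix $p$ and $\omega$. If $e \to \infty$ and $d/q \to \gamma \in [0,1)$, then
\[
  R \to \frac1\Omega \sum_{h \ge 0} N_h \big( p^{-h} - (1-\gamma) \big)_+^m\,.
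\]
\end{theorem}

\begin{proof}
Let $a$ be either $\rho$ or $\rho + w$, so that $a/q \to 1-\gamma > 0$. Summing~\eqref{eq:last-zero} over $b$ gives
\[
  1 - \PP_a(\calE_e) = \frac{1}{q^m} \sum_{h=0}^{e-1} N_h\, V(p^{e-h} - 1 - a)\,.
\]
The terms with $p^{-h} \le a/q$ vanish, so only a bounded range of $h$ contributes. For fixed $h$, Lemma~\ref{lem:lattice} shows that $q^{-m} V(p^{e-h} - 1 - a)$ tends to $(p^{-h} - (1-\gamma))_+^m/\Omega$. We conclude with~\eqref{eq:sandwich}.
\end{proof}

For $\omega = (1,\eta)$ and $\gamma = 1 - p^{-c}$, the limit is $\frac{1}{2\eta} \sum_{h<c} (p^{-h} - p^{-c})^2 N_h$. This is exactly the lower bound of~\cite{LN19}.

\subsection{An equivalent of the redundancy when $d/q \to 1$}

\begin{theorem}
\label{thm:alpha}
Fix $p$ and $\omega$. The matrix $P_{a,b} \mydef A_{a,b} H(b)/(\lambda H(a))$, for $a,b \in [1,w]$, is stochastic and has a unique stationary distribution $\pi$. If $e \to \infty$ and $\alpha = o(q)$, then
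\[
  q^m - \dim \calC \sim C_\alpha\, \lambda^e, \qquad \text{where} \quad C_\alpha \mydef \sum_{c=1}^{w} \pi_c\, \frac{H(\alpha-2+c)}{H(c)}\,.
\]
In particular $C_2 = 1$, so that $1 - R \sim q^{-\theta}$ for $d = q-2$.
\end{theorem}

\begin{proof}
Define $P_{a,b}$ by the same formula for all $a,b \ge 1$. By Lemma~\ref{lem:H}(i), this is a stochastic matrix, and no transition leaves $[1,w]$. Moreover
\[
  (A_*^e)_{a,b} = \lambda^e\, \frac{H(a)}{H(b)}\, (P^e)_{a,b}\,.
\]

The digit vector $(p-1, \dots, p-1)$ sends the carry $c$ to $w - \lceil (w-c)/p \rceil$. By repeating it, one goes from any $c \in [1,w-1]$ to $w-1$ without meeting $0$, and one stays there. The digit vector $(p-2, p-1, \dots, p-1)$ sends $w$ to $\lfloor (pw - \omega_1)/p \rfloor \in [1,w-1]$. So, on $[1,w]$, the chain $P$ has a single recurrent class, and this class is aperiodic. Hence $\pi$ is unique, and $(P^n)_{a,b} \to \pi_b$ for all $a,b \in [1,w]$.

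Let $k$ be the least integer with $p^k > \rho$. If $c \le w$, then the $k$-th carry from $\rho + c$ is at most $w$. Since $\alpha = o(q)$, we have $e - k \to \infty$, and therefore $(P^e)_{\rho+c,c} = \pi_c + o(1)$. By Lemma~\ref{lem:H}(iii), $H(\rho+c) = O(\alpha^\theta)$. On the other hand, $(B_*^e)_{\rho+c,c}$ counts tuples with a prescribed value of $|\bfi|$, so it is at most $q^{m-1} \le (2/3)^e \lambda^e$. Formula~\eqref{eq:dim-matrix} now gives
\[
  q^m - \dim \calC = C_\alpha \lambda^e + o(\alpha^\theta \lambda^e)\,.
\]
By Theorem~\ref{thm:uniform}, the left-hand side is at least a positive constant times $\alpha^\theta \lambda^e$. The result follows.
\end{proof}

\section{Application to private information retrieval}
\label{sec:PIR}

We recall the protocol of Lavauzelle and Nardi~\cite{LN19}, written here in $m$ variables. Its distribution of the codeword among the servers is due to Augot, Levy-dit-Vehel and Shikfa~\cite{ALS14}.

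\begin{protocol}
\label{protocol}
Let $\omega = (1,\eta,\dots,\eta)$ and $d = q - u - 2b - 2 \ge 0$, where $b,u \ge 0$. There are $q$ servers, indexed by $\FF_q$.

{\bf Initialisation.} The database is systematically encoded into $f \in \Lift^\omega \RS_q(d)$. Server $t$ stores the values of $f$ on $\{t\} \times \FF_q^{m-1}$.

{\bf Queries.} To retrieve $f(\bfx)$, the user draws independent uniform polynomials $\phi_2, \dots, \phi_m$ of degree at most $\eta$, subject to $\phi_\ell(x_1) = x_\ell$. Each server $t \ne x_1$ is sent $\bfy_t = (\phi_2(t), \dots, \phi_m(t))$. Server $x_1$ is sent an independent uniform vector $\bfy_{x_1} \in \FF_q^{m-1}$.

{\bf Answers.} Server $t$ returns the single symbol $f(t,\bfy_t)$.

{\bf Recovery.} The user erases the answer of server $x_1$, decodes in $\RS_q(d)$, and outputs the symbol at position $x_1$.
\end{protocol}

\begin{theorem}
Protocol~\ref{protocol} is private against any $\eta$ colluding servers, and it is correct in the presence of $b$ byzantine and $u$ unresponsive servers. Its storage rate is given exactly by Theorem~\ref{thm:dimension}. Along any sequence of parameters, this rate tends to $1$ if and only if
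\[
  m!\, \eta^{m-1} = o\Big( \log_p \frac{q}{u+2b+2} \Big).
\]
\end{theorem}

\begin{proof}
By interpolation, any $\eta$ of the queries are independent and uniform, whatever $\bfx$ is. The code $\RS_q(d)$ has minimum distance $u + 2b + 2$, so it corrects $b$ errors and $u+1$ erasures. The storage rate is $R$, and the last claim is Corollary~\ref{cor:threshold}(i) with $\Omega = m!\,\eta^{m-1}$.
\end{proof}

\begin{remark}
For $m = 2$ and $p,b,u$ fixed, the storage overhead thus vanishes exactly when $\eta = o(\log q)$, and Corollary~\ref{cor:threshold}(ii) gives the limiting rate when $\eta$ is proportional to $\log q$. By Lemma~\ref{lem:graphs}, the lifted code contains every code whose restrictions to all the query curves lie in $\RS_q(d)$. So no other choice of storage code improves this threshold for these queries and this recovery step. We make no claim about PIR protocols of a different form.
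\end{remark}

\end{document}
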